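\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\Off}{\operatorname{Off}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Lefschetz formula for long products of symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charles' Lefschetz formula gives the trace of a quantized symplectomorphism of a compact K\"ahler manifold at large level $k$, when the map is independent of $k$ and its fixed points are non-degenerate. We study the same formula for products of $N$ independent random symplectomorphisms, for instance arbitrarily small perturbations of any given one. With no hypothesis on the fixed points or on the dynamics, its mean square error is $O(Nk^{-1/3})$. It therefore remains valid for $N=o(k^{1/3})$, far beyond the Ehrenfest time. On the sphere we prove the matching lower bound, so both the error and the range are optimal.
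\end{abstract}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$, with a prequantum bundle $L$ and a half-form bundle $\delta$. Let $G$ be the group of pairs $g=(\Phi_L,\Psi)$ of automorphisms of $L$ and $\delta$ covering the same symplectomorphism. In \cite{Ch}, Charles attaches to $g$ a class $U(g)$ of sequences of unitary operators $T_k$ of $\Hilb_k=H^0(M,L^k\otimes\delta)$, in such a way that $U(g)U(g')=U(gg')$. His main theorem states that if the graph of $g$ is transverse to the diagonal, then
\begin{equation}\label{eq:charles}
\Tr T_k=\Lef_k(g)+O(k^{-1}),\qquad
\Lef_k(g)=\sum_{x=gx}\frac{i^{m_x}u_x^k}{|\det(1-T_xg)|^{1/2}} .
\end{equation}
Here $u_x$ is the action of $g$ on $L_x$ and $m_x\in\Z/4\Z$ is an index.

The remainder cannot be uniform in $g$, because $\Lef_k$ blows up when two fixed points merge. Moreover $g$ has to stay fixed as $k$ grows. The derivatives of a product of $N$ elements, and the number of its fixed points, may grow exponentially with $N$. The stationary phase proof of (\ref{eq:charles}) therefore stops when $N$ reaches a certain multiple of $\log k$.

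We remove both restrictions, at the price of measuring the error in mean square. Let $(g_t)$ be a smooth family in $G$ which is ample, meaning that its infinitesimal variations realize enough jets. Every element of $G$ lies in such a family. Let $T_k(t)\in U(g_t)$ depend smoothly on $t$. Draw $t_1,\dots,t_N$ independently according to a smooth density, whose support is compact and may be as small as one likes. Set
$$ \mathbf g=g_{t_N}\cdots g_{t_1},\qquad \mathbf T_k=T_k(t_N)\cdots T_k(t_1).$$
The sum $\Lef_k(\mathbf g)$ is defined almost surely, and we prove the following.
\begin{itemize}
\item For all $k$ and $N\leqslant k^{1/3}$,
\begin{equation}\label{eq:main}
\E\,\bigl|\Tr\mathbf T_k-\Lef_k(\mathbf g)\bigr|^2\leqslant C\,N\,k^{-1/3}.
\end{equation}
No fixed point is discarded and no correction term is added.
\item In this range $\E|\Tr\mathbf T_k|^2\to1$ as $N\to\infty$. So (\ref{eq:main}) gives the leading term of the trace of a long product whenever $N=o(k^{1/3})$.
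\item For rotation invariant laws on the sphere, the left-hand side of (\ref{eq:main}) is at least $cNk^{-1/3}$ for all $N\leqslant ck^{1/3}$. In particular the formula does fail for $N$ of order $k^{1/3}$.
\end{itemize}
These are theorems \ref{th:main} and \ref{th:sharp}. The independence of the factors is essential, and we prove nothing about high powers of a single map.

For a fixed map, (\ref{eq:charles}) was extended to clean fixed point sets by Ioos \cite{Io}, and to certain degenerate fixed points by Andersen and Petersen \cite{AP}. The long time trace formulas for chaotic maps and flows that we know of assume the Anosov property. Faure \cite{Fa} reached any multiple of $\log k$ on the torus, using higher order corrections. Faure and Tsujii \cite{FT} built from an Anosov map a quantization, not unitary in general, for which the error decays at large times. See also Moy \cite{Mo} for Schr\"odinger operators. A breakdown of semi-classical formulas at times of order $\hbar^{-1/3}$ was proposed for the kicked rotor, on heuristic and numerical grounds, by Sep\'ulveda, Tomsovic and Heller \cite{STH}. Our results establish this scale for traces of random products.

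The proof expands the square in (\ref{eq:main}) and compares the three resulting moments with $\Tr P^N$, where $P$ is the Markov operator of the random walk on $M$. For $\E|\Lef_k|^2$, this amounts to justifying the diagonal approximation of Hannay--Ozorio de Almeida \cite{HO} and Berry \cite{Be}. For $\E|\Tr\mathbf T_k|^2$, it is close to Nonnenmacher's work on noisy propagators \cite{No}. The key observation is that averaging over a fixed point replaces the metaplectic character by its inverse, and that this inverse still has positive frequencies. The positivity involved is the one behind Howe's oscillator semigroup \cite{Ho}.

Section \ref{sec:mp} contains the linear algebra, and section \ref{sec:random} introduces ample families. Section \ref{sec:pairs}, which is purely classical, treats the second moment of $\Lef_k$. The two other moments are computed in section \ref{sec:quant}. Section \ref{sec:sphere} proves the lower bound.

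\section{Metaplectic group}\label{sec:mp}

\subsection{Kernels}

We use the realization of the metaplectic group $\Mp$ of $\R^{2n}=\mathbb C^n$ given in \cite[section 2]{Ch}. An element $A$ consists of a symplectic matrix, also denoted by $A$, and a number $z_A$ such that $z_A^{-2}$ is the determinant of the complex linear part of $A$. The metaplectic representation $\pi$ in the Bargmann space has kernels
$$K_A(w',w)=(2\pi)^{-n}z_A\,e^{i\phi_A(w',w)},\qquad w,w'\in\R^{2n},$$
where $\phi_A$ is quadratic; see \cite[appendix A]{Ch} and \cite[chapter 4]{Fo}. One has $K_A\circ K_B=K_{AB}$, and $\Im\phi_A\geqslant c|w'-Aw|^2$ locally uniformly in $A$.

Let $\Lambda A=\bigoplus_\nu\Lambda^\nu A$ be the action on the exterior algebra. Its supertrace is $\det(1-A)$. If $\sigma_i^{\pm1}$ are the singular values of $A$, with $\sigma_i\geqslant1$, then $|z_A|^{-2}=\prod\frac12(\sigma_i+\sigma_i^{-1})$ and $\|\Lambda A\|=\prod\sigma_i$. Hence, uniformly on the whole group,
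\begin{equation}\label{eq:decay}
|K_A|\leqslant C\,\|\Lambda A\|^{-1/2}.
\end{equation}

Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$. With this convention, for a quadratic form $q\geqslant0$ one has $\pi(e^{sX_q})=e^{is\hat q}$ with $\hat q\geqslant0$.

\subsection{The inverse of the character}

If $\det(1-A)\neq0$, let $\chi(A)=i^{m(A)}|\det(1-A)|^{-1/2}$, where $m$ is the index of \cite[section 2.2]{Ch}. The index is locally constant, so $\chi$ is a class function. By \cite[proposition 2.2.1]{Ch} and its proof, $\chi(A)^2=(-1)^n/\det(1-A)$. Therefore
\begin{equation}\label{eq:theta}
\theta(A):=\frac1{\chi(A)}=|\det(1-A)|\,\overline{\chi(A)}=(-1)^n\det(1-A)\,\chi(A).
\end{equation}
Extended by zero, $\theta$ is continuous on $\Mp$. For $\epsilon>0$ put
$$\chi_\epsilon(A)=\int K_A(w,w)e^{-\epsilon|w|^2/2}dw,\qquad\theta_\epsilon(A)=(-1)^n\det(1-A)\chi_\epsilon(A).$$

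\begin{lem}\label{lem:reg}
Where $\chi$ is defined, $|\chi_\epsilon|\leqslant|\chi|$ and $\chi_\epsilon\to\chi$ as $\epsilon\to0$. Hence $|\theta_\epsilon|\leqslant|\theta|$ and $\theta_\epsilon\to\theta$ everywhere.
\end{lem}

\begin{proof}
We have $\chi_\epsilon(A)=z_A\det^{-1/2}(Q+\epsilon)$, where $Q$ is the Hessian of $-i\phi_A(w,w)$. By \cite[lemma 4.3.3 and proposition 2.2.1]{Ch}, $z_A\det^{-1/2}Q=\chi(A)$. Since $\Re Q\geqslant0$, the eigenvalues of $Q$ have non-negative real part, so $|\det(Q+\epsilon)|\geqslant|\det Q|$.
\end{proof}

A function of polynomial growth on $\R$ is said to have frequencies $\geqslant\lambda$ if its Fourier transform is supported in $[\lambda,\infty)$, as is the case for $e^{i\lambda s}$.

\begin{lem}\label{lem:freq}
Let $A,B\in\Mp$ and let $q\geqslant0$ have rank at most one. Then the functions $\theta(Be^{sX_q})$ and $\overline{\theta(Ae^{-sX_q})}\,\theta(Be^{sX_q})$ of $s$ have frequencies $\geqslant0$.
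\end{lem}

\begin{proof}
We have $\chi_\epsilon(Be^{sX_q})=\Tr(\pi(B)e^{is\hat q}R_\epsilon)$, where $R_\epsilon$ is the Toeplitz operator of the Gaussian, which is of trace class. So this function is an integral of the $e^{i\lambda s}$, $\lambda\geqslant0$, against a finite measure. The same holds for $\overline{\chi_\epsilon(Ae^{-sX_q})}$, and thus for the product. As a matrix $e^{sX_q}=1+sX_q$, so the determinants are polynomials in $s$. This proves the lemma for $\theta_\epsilon$, and lemma \ref{lem:reg} lets us pass to the limit.
\end{proof}

\section{Random automorphisms}\label{sec:random}

\subsection{Ample families}

The Lie algebra of $G$ is $\mathcal C^\infty(M,\R)$: the element $\exp(sH)$ acts on $L$ by parallel transport along $X_H$, multiplied by $e^{isH}$. Let $(g_t)_{t\in\Omega}$ be a smooth family in $G$, parametrized by a manifold. For $\xi\in T_t\Omega$, let $H_{t,\xi}$ be the function $g_t^{-1}\partial_\xi g_t$. We call the family \emph{ample} if for every $t$ the functions $H_{t,\xi}$ realize
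\begin{itemize}
\item all $7$-jets at any point of $M$,
\item all pairs of $2$-jets at any two distinct points.
\end{itemize}
We fix an ample family and a smooth compactly supported probability density $\rho$ on $\Omega$. Only a compact neighborhood of the support of $\rho$ will matter. Constants may depend on these data, but never on $k$ or $N$.

For each $x\in M$ choose a Darboux chart $\iota_x$ centered at $x$, with unitary differential at $x$. Over this chart, choose a unit frame of $L$ in which the connection is $d+\frac1{2i}\omega(v,dv)$, and a unit frame of $\delta$ whose square at $x$ is the standard one. We take these choices Borel in $x$ and uniformly bounded in $\mathcal C^\infty$. The tangent map of $g\in G$ at $x$ then becomes an element $A$ of $\Mp$, and its action $L_x\to L_{gx}$ becomes a number $u$ of modulus one. Both are multiplicative along orbits. At points near $x$, the differential in the same charts lifts to $\Mp$ by continuity.

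\begin{lem}\label{lem:interp}
There is $r_0>0$ with the following property. Let $y=\iota_x^{-1}(v)$ with $|v|<r_0$, and let $h$ belong to a bounded set of smooth functions on the chart. Then there is a vector field $\xi$ near the support of $\rho$, bounded in $\mathcal C^\infty$ uniformly in $x$, $y$ and $h$, such that $H_{t,\xi(t)}$ and $h$ have the same $2$-jets at $x$ and $y$ for all $t$.
\end{lem}

\begin{proof}
Take orthonormal coordinates $(a,b)\in\R\times\R^{2n-1}$ with $v=(r,0)$. To a function $H$, associate the divided differences of orders $0$ to $5$ of the functions $a\mapsto\partial_b^\alpha H(a,0)$, $|\alpha|\leqslant2$, at the nodes $0,0,0,r,r,r$. They determine the two $2$-jets and depend smoothly on $r$. For $r=0$ they are independent Taylor coefficients of order at most $7$. So for small $r$ they define a uniformly surjective linear map on $T_t\Omega$. Take for $\xi(t)$ the preimage of least norm of the values associated to $h$.
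\end{proof}

This proof shows that the first condition of ampleness implies the second near the diagonal, so ampleness is an open condition. For example, embed $M$ in a Euclidean space and let $V$ consist of the restrictions of the polynomials of degree at most $7$. For any $g\in G$, the family $g\exp(t)$, with $t$ in a small ball of $V$, is ample.

\subsection{Sums over fixed points}

By ampleness, $t\mapsto g_tx$ is a submersion. Let
$$\rho_{x',x}(dt)=\boldsymbol\delta(x'-g_tx)\rho(dt)$$
be the measure induced on its fiber $\Omega_{x',x}$, the Dirac mass being relative to the Liouville measure. Its total mass $p(x',x)$ is the smooth kernel of the contraction $Pf=\E\,f\circ g_t^{-1}$ of $L^2(M)$. The map $t\mapsto A$ is a submersion from $\Omega_{x',x}$ to $\Sp$. We denote by $p(x',x,A)$ the density of the image of $\rho_{x',x}$.

If $Pf=\lambda f$ with $|\lambda|=1$, then $f\circ g_t^{-1}=\lambda f$ for all $t$ in the support of $\rho$, by strict convexity of the norm. So $f$ is locally constant, hence constant. It follows that $\Tr P^N\to1$ as $N\to\infty$.

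A fixed point of $\mathbf g$ is a sequence $(x_j)_{j\in\Z/N\Z}$ with $x_{j+1}=g_{t_j}x_j$. The solutions $(t_j,x_j)_j$ form a manifold $\mathcal Z$, which we endow with the measure $\prod_j\rho_{x_{j+1},x_j}(dt_j)\,dx_j$. The projection of $\mathcal Z$ to $\Omega^N$ has Jacobian $|\det(1-A)|$, where $A=A_N\cdots A_1$. This Jacobian vanishes only on a null set. By Sard's theorem $\Lef_k(\mathbf g)=\sum u_x^k\chi(A)$ is almost surely defined, and the area formula reads
\begin{equation}\label{eq:area}
\E\sum_{x=\mathbf gx}\frac{\Theta}{|\det(1-A)|}=\int_{\mathcal Z}\Theta
\end{equation}
for integrable $\Theta$. Taking $\Theta=1$, we get
\begin{equation}\label{eq:diag}
\E|\Lef_k(\mathbf g)|^2=\Tr P^N+\Off,
\end{equation}
where $\Off$ is the contribution of the pairs of distinct fixed points.

\section{Pairs of fixed points}\label{sec:pairs}

Let $A$ and $B$ be the tangent maps of $\mathbf g$ at distinct fixed points $x$ and $y$. The area formula for pairs and (\ref{eq:theta}) give
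\begin{equation}\label{eq:off}
\Off=\int(u_x\bar u_y)^k\,\overline{\theta(A)}\,\theta(B)\,d\mathfrak m,
\end{equation}
where
$$d\mathfrak m=\prod_j\boldsymbol\delta(y_{j+1}-g_{t_j}y_j)\,\rho_{x_{j+1},x_j}(dt_j)\,dx_j\,dy_j .$$
Absolute convergence is checked in the proof of proposition \ref{prop:off}.

\subsection{Secant matrices}

Call a pair $(x,y)$ of distinct points \emph{close} if $v=\iota_x(y)$ is defined and $r=|v|<r_0$. Otherwise call it \emph{distant} and set $r=\infty$. We decrease $r_0$ as needed.

Let $(x,y)$ be close and write $v=re$. For $t\in\Omega_{x',x}$, let $\varphi=\iota_{x'}g_t\iota_x^{-1}$, so that the tangent maps of $g_t$ at $x$ and $y$ are $A=\varphi'(0)$ and $B=\varphi'(v)$. Let $\tilde S$ be the linear map which equals $A$ on $e^\perp$ and sends $e$ to $\varphi(re)/r$. The \emph{secant matrix} $S$ is the point nearest to $\tilde S$ in $\{S\in\Sp:\ Se=\tilde Se\}$. It depends smoothly on $t$, $e$ and $r\in(-r_0,r_0)$, and
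$$Sv=\varphi(v),\qquad A=S+O(r),\qquad B=S+O(r).$$
So $t\mapsto S$ is a submersion. The image of $\rho_{x',x}$ has a density $p_v(x',x,S)$, supported in a fixed compact set $\mathcal K$, and equal to $p=p(x',x,S)$ at $r=0$. As a function of $r\in(-r_0,r_0)$ it is non-negative and bounded in $\mathcal C^2$, so its derivative at $0$ is $O(\sqrt p)$. Hence
\begin{equation}\label{eq:glaeser}
p_v\leqslant p+Cr\sqrt p+Cr^2 .
\end{equation}

A \emph{configuration} consists of the pairs $(x_j,y_j)$, $j\in\Z/N\Z$, together with a matrix $S_j\in\mathcal K$ for each close pair. Configurations carry the measure
$$d\mathfrak n=\prod_jdx_j\,dy_j\prod_{j\text{ close}}\boldsymbol\delta(v_{j+1}-S_jv_j)\,dS_j .$$
We have $d\mathfrak m=\prod_j\mu_j(dt_j)\,d\mathfrak n$, where $\mu_j$ is induced by $\rho$ on the set of $t_j$ compatible with the configuration. Its mass is $p_{v_j}$ for a close pair and $O(1)$ for a distant one.

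\subsection{Marked cycles}

Let $J\subset\Z/N\Z$ be a non-empty set of \emph{marked} indices. Between two consecutive marked indices lies an arc $I$, possibly empty. Let $S_I$ be the ordered product of the $S_j$, $j\in I$. For a non-negative function $f$ on $(0,r_0)\cup\{\infty\}$, set
$$[f]=f(\infty)+\sum_{l\geqslant0}\ \sup\{f(r):2^{-l-1}r_0\leqslant r<2^{-l}r_0\}.$$

\begin{lem}\label{lem:cycle}
Let $0\leqslant\nu\leqslant2n$. Integrating over the configurations whose unmarked pairs are close, one has
$$\int\prod_{j\in J}f_j(r_j)\prod_{j\notin J}p(x_{j+1},x_j,S_j)\prod_I\|\Lambda^\nu S_I\|\,d\mathfrak n\leqslant\prod_{j\in J}C[f_j].$$
\end{lem}

\begin{proof}
We may assume that each $f_j$ is the indicator function of a dyadic interval, with upper end $a_j$, or of $\{\infty\}$, in which case we set $a_j=1$. Since $\Sp$ is transitive on non-zero vectors,
$$\int_{\mathcal K}\boldsymbol\delta(v'-Sv)\,dS\leqslant C|v|^{-2n}\one_{|v'|\leqslant C|v|}.$$
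So a marked index contributes at most $Ca_j^{-2n}$, and forces $d(x_j,y_j)$ and $d(x_{j+1},y_{j+1})$ to be at most $Ca_j$.

Let $I$ be the arc going from the marked index $j$ to the next one $j'$. Fix the $x_i$ and the $S_i$, and integrate over $y_{j+1},\dots,y_{j'}$, forgetting that the pairs have to be close. The result is at most the volume of $\{v:|v|\leqslant Ca_j,\ |S_Iv|\leqslant Ca_{j'}\}$. Use the second constraint in the $\nu$ most expanded directions of $S_I$, and the first one in the others. This bounds the volume by
$$C\,a_j^{2n-\nu}a_{j'}^{\nu}\,\|\Lambda^\nu S_I\|^{-1}.$$
In the product over the cycle, the powers of the $a_j$ and the norms cancel. It remains to integrate $\prod_{j\notin J}p$ over the $x_i$ and the $S_i$. As $p$ is a Markov kernel, this gives $\operatorname{vol}(M)^{|J|}$.
\end{proof}

\subsection{The off-diagonal estimate}

\begin{prop}\label{prop:off}
For $N\leqslant k^{1/3}$, one has $|\Off|\leqslant CNk^{-1/3}$.
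\end{prop}

\begin{proof}
Fix a configuration. To each index $j$ we attach a vector field $\xi_j$ on $\Omega$, a quadratic form $q_j\geqslant0$ and a number $\lambda_j>0$. We omit the index for a moment.

For a close pair, let $\ell=\langle e,\cdot\rangle$ and apply lemma \ref{lem:interp} to $h=2\ell^3-3r\ell^2$. This function is critical at $0$ and $v$. Its values there are $0$ and $-r^3$, and its quadratic parts are $-q$ and $q$, with $q=3r\ell^2$. Set $\lambda=kr^3$. For a distant pair, choose $\xi$ so that the $2$-jets of $H_{t,\xi}$ at $x$ and $y$ are those of the constants $1$ and $0$. Set $q=0$ and $\lambda=k$.

In both cases the flow of $\xi$ preserves $g_tx$ and $g_ty$. At time $s$ it multiplies $(u_x\bar u_y)^k$ by $e^{i\lambda s}$, and changes $(A_j,B_j)$ into $(A_je^{-sX_q},B_je^{sX_q})$. For a close pair it also preserves $S$, because $e^{sX_q}$ is the identity on $e^\perp$. So it preserves the configuration.

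For $s\in\R^N$, let $A(s)$ and $B(s)$ be the ordered products of these modified matrices, and let
$$\Theta(t,s)=(u_x\bar u_y)^ke^{i\sum\lambda_js_j}\,\overline{\theta(A(s))}\,\theta(B(s)).$$
The integrand of (\ref{eq:off}) is $\Theta(t,0)$. Freeze all variables except $t_j$ and $s_j$, and put $F(s_j)=\int\Theta\,\mu_j(dt_j)$. By lemma \ref{lem:freq}, $F$ has frequencies $\geqslant\lambda_j$. Translating $s_j$ amounts to following the flow of $\xi_j$, so $F''=\int\Theta\,\mathcal L_{\xi_j}^2\mu_j$. The Lie derivative $\mathcal L_{\xi_j}^2\mu_j$ has total variation $O(1)$.

Choose $\gamma$ such that $\int e^{i\eta s}\gamma(s)ds$ is smooth in $\eta$, vanishes for $\eta\leqslant1/4$ and equals $-\eta^{-2}$ for $\eta\geqslant1/2$. Then $\gamma$ is bounded and rapidly decreasing, and
$$F(0)=\lambda_j^{-2}\int F''(s/\lambda_j)\,\gamma(s)\,ds .$$
So if $\lambda_j\geqslant1$, we may replace $\mu_j(dt_j)\boldsymbol\delta(s_j)$ by a complex measure $\mu_j'$ with $\int(1+|s_j|)|\mu'_j|\leqslant C\lambda_j^{-2}$, without changing the integral of $\Theta$. We do this successively at all distant pairs, and at those close pairs where it improves on the bound $p_{v_j}$. Elsewhere $\mu'_j$ denotes the unchanged measure.

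For a close pair we now have
$$\int(1+|s_j|)\,|\mu'_j|\leqslant p':=\min(p_v,C\lambda^{-2}).$$
Put $f(r)=r\min(1,(kr^3)^{-1})$ and $f(\infty)=k^{-2}$, so that $[f]\leqslant Ck^{-1/3}$. Then
\begin{equation}\label{eq:weights}
rp'\leqslant Cf(r),\qquad p'\leqslant p+Cf(r).
\end{equation}
The first inequality is clear, and so is the second if $p\geqslant C\lambda^{-2}$. If $p<C\lambda^{-2}$, it follows from (\ref{eq:glaeser}), since $r\sqrt p$ and $\min(r^2,\lambda^{-2})$ are then both $O(f(r))$.

Next, $2|\Theta|\leqslant|\det(1-A(s))|+|\det(1-B(s))|$. Write each determinant as the supertrace of a product of $N$ endomorphisms of the exterior algebra. The $j$-th one is $\Lambda S_j+O(r_j(1+|s_j|))$ for a close pair, and $O(1)$ for a distant pair. Expand the product, and mark the distant indices as well as those where the error term is chosen. A term without marks occurs only if all pairs are close. It equals $\det(1-S_N\cdots S_1)$, which vanishes because $S_N\cdots S_1v_1=v_1$.

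Bound the other terms by products of norms, degree by degree, and integrate against the $|\mu'_j|$. By (\ref{eq:weights}), a marked index gives $Cf(r_j)$ and an unmarked one gives $p+Cf(r_j)$. Expand once more, and mark also the indices where $Cf(r_j)$ is chosen. Norms being submultiplicative, lemma \ref{lem:cycle} yields
$$|\Off|\leqslant\sum_{J\neq\emptyset}(C[f])^{|J|}\leqslant(1+Ck^{-1/3})^N-1 .$$
This is the required bound. The same argument with the unchanged measures, $f(r)=r$ and $f(\infty)=1$, shows that (\ref{eq:off}) converges absolutely.
\end{proof}

\section{Quantization}\label{sec:quant}

\subsection{Fourier integral operators}

By definition \cite[sections 4.2 and 5.2]{Ch}, $T_k(t)\in U(g_t)$ is unitary and has kernel
\begin{equation}\label{eq:fio}
T_k(t)(y',y)=\Bigl(\frac k{2\pi}\Bigr)^nF_t^k(y',y)\,a_t(y',y,k)+O(k^{-\infty}).
\end{equation}
The amplitude has an expansion in powers of $k^{-1}$. On the graph $y'=g_ty$, the section $F_t$ and the leading amplitude are the actions of $g_t$ on $L$ and $\delta$. We assume \emph{smooth dependence} on $t$: these data are smooth in $t$, and the estimates hold locally uniformly with all $t$-derivatives. The constructions of \cite{Ch}, carried out with a parameter, provide such families and show that they are stable under products and adjoints.

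By \cite[proposition 2.2]{Ch03}, recalled in \cite[lemma 4.3.2]{Ch}, $\nabla F_t$ vanishes on the graph, and the second derivatives of $F_t$ there are those of the linear model. In particular $|F_t|\leqslant e^{-c\,d(y',g_ty)^2}$. So we may take $a_t$ supported near the graph, where $F_t\neq0$. Differentiating the value of $F_t$ on the graph with respect to $t$, we get
\begin{equation}\label{eq:hj}
\partial_\xi F_t=iH_{t,\xi}(y)F_t\qquad\text{at }(g_ty,y).
\end{equation}

\subsection{The second moment of the trace}

\begin{lem}\label{lem:one}
$\E|\Tr T_k(t)|^2=\Tr P+O(k^{-1})$.
\end{lem}

\begin{proof}
Up to $O(k^{-\infty})$, the left-hand side is $k^{2n}$ times an oscillatory integral over $(x,y,t)\in M^2\times\Omega$. Its phase is given by $e^{i\psi}=F_t(x,x)\overline{F_t(y,y)}$, and $\Im\psi$ is comparable to $d(x,g_tx)^2+d(y,g_ty)^2$. Where $\Im\psi=0$, the derivatives in $x$ and $y$ vanish, and $\partial_\xi\psi=H_{t,\xi}(x)-H_{t,\xi}(y)$ by (\ref{eq:hj}). So the critical set which contributes is $\{x=y=g_tx\}$. This is the manifold $\mathcal Z$ for $N=1$. It has codimension $4n$, and $\psi=0$ on it.

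The Hessian has non-negative imaginary part, so its kernel is spanned by real vectors $(X,Y,\eta)$. For such a vector, the imaginary part shows that $(X,\eta)$ and $(Y,\eta)$ are tangent to $\mathcal Z$. Differentiating $\partial_\xi\psi$ then gives $dH_{t,\xi}(X-Y)=0$ for all $\xi$, so $X=Y$. The Hessian is thus non-degenerate transversally to $\mathcal Z$.

By stationary phase \cite[theorem 7.7.5]{Hor}, the left-hand side equals, up to $O(k^{-1})$, the integral of $\rho$ against a smooth density on $\mathcal Z$ which does not depend on $\rho$. The non-transversal parameters have a null preimage in $\mathcal Z$. So it is enough to identify this integral when $\rho$ is supported in the transversal ones. In that case (\ref{eq:charles}) applies uniformly. The terms with $x\neq y$ oscillate and tend to zero, and the others give $\Tr P$ by (\ref{eq:area}).
\end{proof}

\begin{prop}\label{prop:quantum}
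For $N\leqslant k$, one has $\E|\Tr\mathbf T_k|^2=\Tr P^N+O(Nk^{-1/2})$.
\end{prop}

\begin{proof}
Endow $\operatorname{End}\Hilb_k$ with the Hilbert--Schmidt product, and let $\mathcal E(X)=\E\,T_k(t)XT_k(t)^*$. This is a contraction, and $\E|\Tr\mathbf T_k|^2=\Tr\mathcal E^N$ by independence. Write $\|\cdot\|_2$ for Hilbert--Schmidt norms. Lemma \ref{lem:one}, applied to the ample family $g_{t'}^{-1}g_t$, gives
$$\|\mathcal E\|_2^2=\E|\Tr T_k(t')^*T_k(t)|^2=\|P\|_2^2+O(k^{-1}).$$

Let $\Pi_k$ be the Bergman projector, and for $f\in L^2(M)$ let $\mathcal Jf=(2\pi/k)^{n/2}\Pi_kf\Pi_k$. The operators $\mathcal B=\mathcal J^*\mathcal J$ and $\mathcal J^*\mathcal E\mathcal J$ have kernels $(2\pi/k)^n|\Pi_k|^2$ and $(2\pi/k)^n\E|T_k(t)|^2$. For smooth $f$, Laplace's method gives
$$(2\pi/k)^n\int|T_k(t)(x',x)|^2f(x')\,dx'=f(g_tx)+O(k^{-1}).$$
The leading coefficient is $1$ because, by unitarity, the left-hand side is $(2\pi/k)^n\Pi_k(x,x)$ for $f=1$. The same holds for $\Pi_k$. Consequently $\|\mathcal B\|\leqslant1+C/k$, $\|P\mathcal B-P\|_2=O(k^{-1})$, and
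$$\Tr(P^*\mathcal J^*\mathcal E\mathcal J)=\E\int p(g_tx,x)\,dx+O(k^{-1})=\|P\|_2^2+O(k^{-1}).$$
Expanding the square, we find $\|\mathcal E-\mathcal JP\mathcal J^*\|_2^2=O(k^{-1})$.

For $N\geqslant2$, replace the factors of $\mathcal E^N$ one by one with $\mathcal JP\mathcal J^*$, then those of $(P\mathcal B)^N$ with $P$. Each step changes the trace by $O(k^{-1/2})$, as one sees by estimating two factors in Hilbert--Schmidt norm and the others in uniform norm. The case $N=1$ is lemma \ref{lem:one}.
\end{proof}

\subsection{The mixed moment}

Restrict $\iota_x$ to a small ball of fixed radius, and extend it to a measure preserving Borel injection of $M$ into a fixed bounded subset of $\R^{2n}$. Extend the frames to Borel unit frames. For $t\in\Omega_{x',x}$, $w=\sqrt k\,\iota_x(y)$ and $w'=\sqrt k\,\iota_{x'}(y')$, put
$$\tilde T(w',w)=k^{-n}\,\bar u^k\,T_k(t)(y',y),$$
and let $\tilde T=0$ for the remaining $(w',w)$. With $W=(w,\zeta)\in\R^{4n}$, define the matrix valued kernels
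\begin{align*}
\mathcal M_k(W',W)&=\int\tilde T(w',w)\,K_A(\zeta',\zeta)\,\Lambda A\ \rho_{x',x}(dt),\\
\mathcal M_\infty(W',W)&=\int K_A(w',w)\,K_A(\zeta',\zeta)\,\Lambda A\ \rho_{x',x}(dt).
\end{align*}

\begin{lem}\label{lem:kernel}
Let $R=1+|W|+|W'|$. For every $l$, uniformly in $x$, $x'$ and $k$,
$$|\mathcal M_k|+|\mathcal M_\infty|\leqslant C_lR^{-l},\qquad|\mathcal M_k-\mathcal M_\infty|\leqslant C_l\,k^{-2/5}R^{-l}.$$
\end{lem}

\begin{proof}
Write locally $\bar uF_t(y',y)=e^{i\psi}$, and let $\varrho=d(y,x)+d(y',x')$. For small $\varrho$ we have $\psi=\phi_A+O(\varrho^3)$ in the charts, with all derivatives along $\Omega_{x',x}$. Both phases have non-negative imaginary part, and the amplitude is $z_A+O(\varrho+k^{-1})$. Hence $|\tilde T-K_A|\leqslant Ck^{-1/2}R^3$. This also holds for $R\geqslant c\sqrt k$, both kernels being bounded. So the second estimate follows from the first by taking a weighted geometric mean.

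The main part of $\mathcal M_k$ is an oscillatory integral in $t$, with phase $\Upsilon=k\psi+\phi_A(\zeta',\zeta)$. The derivatives of $\Upsilon$ along $\Omega_{x',x}$ are $O(R^2)$, and
$$\Im\Upsilon\geqslant cD^2,\qquad D^2=k\,d(y',g_ty)^2+|\zeta'-A\zeta|^2.$$
Choose a vector field $\xi$ such that $H_{t,\xi}$ has the $2$-jet of $|\cdot|^2$ at $x$, and $H_{t,\xi}(y)\geqslant c\,d(x,y)^2$. This is possible with uniform bounds, by lemma \ref{lem:interp} if $y$ is near $x$ and by ampleness otherwise. The field $\xi$ is tangent to $\Omega_{x',x}$ and preserves $u$. By (\ref{eq:hj}), $\partial_\xi\psi$ equals $H_{t,\xi}(y)$ on the graph, and its gradient in $(y',y)$ is $O(\varrho)$. The same applies to $\phi_A$. Therefore
$$\partial_\xi\Upsilon=kH_{t,\xi}(y)+|\zeta|^2+O(RD).$$
The two leading terms have the same sign. Since $|W'|\leqslant C(|W|+D)$, we get $|\partial_\xi\Upsilon|+\Im\Upsilon\geqslant cR^2$ for large $R$. The non-stationary phase lemma \cite[theorem 7.7.1]{Hor}, with large parameter $R^2$, gives the bound $C_lR^{-l}$.

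The same argument applies to $\mathcal M_\infty$. Used with the phase $\phi_A(\zeta',\zeta)$ alone, it shows that the remainder in (\ref{eq:fio}) contributes $O(k^{-\infty})$, with rapid decay in $(\zeta',\zeta)$. This suffices because $w$ and $w'$ are $O(\sqrt k)$ on the support.
\end{proof}

\begin{prop}\label{prop:mixed}
For $N\leqslant k^{2/5}$, one has
$$\E\bigl(\Tr\mathbf T_k\cdot\overline{\Lef_k(\mathbf g)}\bigr)=\Tr P^N+O(Nk^{-2/5}).$$
\end{prop}

\begin{proof}
Let $\mathcal M^j$ be the kernel attached to $(x_{j+1},x_j)$, and set
$$\mathcal I(\mathcal M)=(-1)^n\int\operatorname{str}\bigl(\mathcal M^N(W_1,W_N)\cdots\mathcal M^1(W_2,W_1)\bigr)\prod_jdW_j\,dx_j .$$
This converges absolutely for $\mathcal M=\mathcal M_k$ and $\mathcal M=\mathcal M_\infty$.

Insert $e^{-\epsilon|\zeta_1|^2/2}$ in $\mathcal I(\mathcal M_k)$, and integrate over the $W_j$ before the $t_j$. The result is $\int_{\mathcal Z}\bar u_x^k\,\Tr\mathbf T_k\,\theta_\epsilon(A)$. As $\epsilon\to0$ this tends to the mixed moment, by lemma \ref{lem:reg}, (\ref{eq:theta}) and (\ref{eq:area}). So the mixed moment is $\mathcal I(\mathcal M_k)$. Inserting $e^{-\epsilon|W_1|^2/2}$ in $\mathcal I(\mathcal M_\infty)$, we find likewise
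$$\mathcal I(\mathcal M_\infty)=\lim_{\epsilon\to0}\int_{\mathcal Z}\chi_\epsilon(A)\,\theta_\epsilon(A)=\int_{\mathcal Z}1=\Tr P^N.$$

Now write $\mathcal M_k=\mathcal M_\infty+(\mathcal M_k-\mathcal M_\infty)$ and expand, marking the indices where the difference is chosen. Along a non-empty arc $I$, the composition of the kernels $\mathcal M_\infty^j$ is an integral of $K_{A_I}K_{A_I}\Lambda A_I$. By (\ref{eq:decay}) this integrand is bounded, whatever the length of the arc. So the composed kernel is at most $C\prod_{j\in I}p(x_{j+1},x_j)$. Each marked kernel is at most $Ck^{-2/5}$ times a rapidly decreasing function of $(W',W)$. The term with set of marks $J$ is therefore at most $(Ck^{-2/5})^{|J|}$. The sum over $J\neq\emptyset$ is at most $(1+Ck^{-2/5})^N-1$.
\end{proof}

\subsection{Trace estimate}

\begin{theo}\label{th:main}
Let $(g_t)$ be an ample family in $G$, and let $T_k(t)\in U(g_t)$ depend smoothly on $t$. Let $t_1,t_2,\dots$ be independent, with a common smooth compactly supported density. Then there is $C$ such that for all $k$ and all $1\leqslant N\leqslant k^{1/3}$,
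$$\E\,\Bigl|\Tr\bigl(T_k(t_N)\cdots T_k(t_1)\bigr)-\Lef_k(g_{t_N}\cdots g_{t_1})\Bigr|^2\leqslant CNk^{-1/3}.$$
\end{theo}

\begin{proof}
By (\ref{eq:diag}) and propositions \ref{prop:quantum} and \ref{prop:mixed}, the terms $\Tr P^N$ cancel, and
\begin{equation}\label{eq:var}
\E\,|\Tr\mathbf T_k-\Lef_k(\mathbf g)|^2=\Off+O(Nk^{-2/5}).
\end{equation}
We conclude with proposition \ref{prop:off}.
\end{proof}

\section{Optimality}\label{sec:sphere}

\subsection{Rotation invariant laws on the sphere}

Let $M$ be the round sphere $\mathbb{CP}^1$. The group $SU(2)$ acts holomorphically on $L$ and $\delta$. Start from any ample family with its density, and multiply $g_t$ on the left by an independent Haar distributed element of $SU(2)$. The new family is again ample.

\begin{theo}\label{th:sharp}
For such a law there is $c>0$ such that, whenever $1\leqslant N\leqslant ck^{1/3}$,
$$\E\,|\Tr\mathbf T_k-\Lef_k(\mathbf g)|^2\geqslant cNk^{-1/3}.$$
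\end{theo}

Here $p(x',x,S)$ does not depend on $x'$, and is invariant under left multiplication of $S$ by rotations. So $\prod p(x_{j+1},x_j,S_j)\,dx_jdS_j$ is a probability measure. Under it the $S_j$ are independent, with a common, left rotation invariant density on $SL(2,\R)$. The solutions of $v_{i+1}=S_iv_i$ then obey the following maximum principle.

\begin{lem}\label{lem:max}
Let $Y$ be the supremum of $\sum_{i=1}^l|v_i|^2/(|v_1|^2+|v_l|^2)$ over the non-zero solutions. Then $\operatorname{Prob}(Y>a)\leqslant Ca^{-1/4}$, uniformly in $l$.
\end{lem}

\begin{proof}
For a uniformly distributed unit vector $e$, conservation of area gives $\E|Se|^{-2}=1$. As $|Se|$ is not constant, $\alpha=\E|Se|^{-1/2}<1$. By rotation invariance, $\E\|S_i\cdots S_1\|^{-1/2}\leqslant\alpha^i$.

For $1<i<l$, write $v_i=S_-v_1$ and $v_l=S_+v_i$. The angle $\vartheta$ between the lines most contracted by $S_-^{-1}$ and by $S_+$ is uniform, and independent of the two norms. One of these lines makes an angle at least $\vartheta/2$ with $v_i$, so
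$$|v_i|\leqslant C\vartheta^{-1}\bigl(|v_1|/\|S_-\|+|v_l|/\|S_+\|\bigr).$$
Hence $\E Y^{1/4}\leqslant2+C\sum_i(\alpha^{i-1}+\alpha^{l-i})$ is bounded.
\end{proof}

\subsection{Two close orbits}

Consider the part of (\ref{eq:off}) where all the $r_j$ are less than $\tau$, with $\tau<r_0$ and $N\tau\leqslant1$. Here $S_N\cdots S_1$ fixes $v_1$, so it differs from the identity by a multiple of $\omega(v_1,\cdot)v_1$. Conjugating cyclically, we find a real number $\kappa$, independent of $j$, such that for every quadratic form $q$
\begin{equation}\label{eq:kappa}
\tfrac d{ds}\big|_{s=0}\det(1-S_N\cdots S_je^{sX_q}S_{j-1}\cdots S_1)=\kappa\,q(v_j).
\end{equation}
Moreover $\kappa_j:=|\kappa|r_j^2$ equals $2\|S_{j+N-1}\cdots S_j-1\|$.

At the index $j$, the map $A_j^{-1}\varphi$ has the same $2$-jet at $0$ as the time one flow of a cubic form $h_j$. In our frames, the flow of a function $h$ rotates the fibers of $L$ at the rate $h-\frac12v\cdot\nabla h$. Hence $u_x\bar u_y=e^{i\beta}$, where
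$$\beta=\sum_jb_jr_j^3,\qquad b_j=\tfrac12h_j(e_j)+O(r_j),$$
and $b_j$ is smooth in $r_j$ up to $0$.

\begin{lem}\label{lem:fold}
One has $\Re\bigl(e^{ik\beta}\,\overline{\theta(A)}\,\theta(B)\bigr)=3|\kappa\beta|\sin(k|\beta|)+O(\mathcal R)$, where $\int\mathcal R\,d\mathfrak m\leqslant C(N\tau)^2$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the sum of $\prod_{j\in J}(Cr_j)\prod_I\|S_I\|$ over all sets of at least two marks, plus the sum of $r_j^2\|S_I\|$ over the sets $J=\{j\}$. Since $p_v\leqslant p+Cr$, lemma \ref{lem:cycle} gives the bound on its integral.

Write $A_j=S_j\exp X_{q_j^0}$ and $B_j=S_j\exp X_{q_j^1}$, with quadratic forms of size $O(r_j)$. The relation $S_jv_j=\varphi(v_j)$ gives $2q_j^0(v_j)=-3h_j(v_j)+O(r_j^4)$. Furthermore $q_j^1-q_j^0$ is half the Hessian of $h_j$ at $v_j$, up to $O(r_j^2)$. So $-q_j^0(v_j)$ and $q_j^1(v_j)$ both equal $3b_jr_j^3+O(r_j^4)$.

Interpolating linearly between $q_j^0$ and $q_j^1$ gives a path $A^\sigma$, $0\leqslant\sigma\leqslant1$, from $A$ to $B$ in $\Mp$. By (\ref{eq:kappa}),
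$$\det(1-A^\sigma)=3\kappa\beta(2\sigma-1)+O(\mathcal R)\qquad\text{in }\mathcal C^1([0,1]).$$
If $|\kappa\beta|$ is at most a large multiple of $\mathcal R$, the lemma follows. Otherwise $|\theta(A)\theta(B)|=3|\kappa\beta|+O(\mathcal R)$, and the path crosses the hypersurface $\det(1-\cdot)=0$ once, transversally.

Call positive the side of the hypersurface towards which the flows of non-negative quadratic forms point. Along such a flow of rank one, $\theta^2$ is linear in $s$. So $\theta$ is a multiple of $(s\pm i0)^{1/2}$, and lemma \ref{lem:freq} imposes the sign $+$. The argument of $\theta$ is therefore constant on each side, and drops by $\pi/2$ in a positive crossing.

To find the positive side, multiply the $j$-th factor of $A^\sigma$ by the flow of $r_j|\cdot|^2$, for all $j$. The derivative of the determinant is $\kappa\sum r_j^3+O(\mathcal R)$. It has the sign of $\kappa$, because $\sum r_j^3\geqslant c|\beta|$. So the crossing is positive exactly when $\beta>0$, and $\overline{\theta(A)}\theta(B)$ has argument $-\frac\pi2\operatorname{sgn}\beta$.
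\end{proof}

\subsection{Proof of theorem \ref{th:sharp}}

By (\ref{eq:var}), we have to bound the real number $\Off$ from below. Put $\varepsilon=Nk^{-1/3}$ and $\tau=Rk^{-1/3}$, where $R$ is a large constant and $\varepsilon$ is small compared with $R^{-2}$. The constants below do not depend on $R$.

\emph{Large separations.} The condition that some $r_i\geqslant\tau$ depends only on the configuration, so the proof of proposition \ref{prop:off} applies to this part of (\ref{eq:off}). The terms with at least two marks contribute $O(\varepsilon^2)$. For a single mark $j$, the range $r_j\geqslant\sqrt R\,k^{-1/3}$ contributes $O(k^{-1/3}/R)$. In the remaining range, $r_j$ and $r_{j+1}$ are $O(\tau/\sqrt R)$, so $Y\geqslant cR$ on the arc. In the last step of the proof of lemma \ref{lem:cycle}, we then gain a factor $CR^{-1/4}$ from lemma \ref{lem:max}. Altogether this part is $O(\varepsilon^2+R^{-1/4}\varepsilon)$.

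\emph{Reduction to a homogeneous measure.} Where all $r_j<\tau$, we use lemma \ref{lem:fold}. By ampleness $t\mapsto(S,b)$ is a submersion on $\Omega_{x',x}$. So the joint density of $(S_j,b_j)$ is bounded and compactly supported, and differs by $O(r_j)$ from its value at $r_j=0$. Let $\mathfrak m_0$ be the measure obtained from $\mathfrak m$ by substituting these limit densities. The quantity $|\kappa\beta|$ is at most $C\sum_jr_j\|S_I\|$, a sum of terms with one mark. By lemma \ref{lem:cycle}, the substitution thus costs $O((N\tau)^2)$.

The measure $\mathfrak m_0$ is invariant under simultaneous dilation of the $v_j$. Write it as $(d\varrho/\varrho)\,d\hat{\mathfrak m}$, where $\varrho=\max r_j$ and $\hat{\mathfrak m}$ is carried by $\{\varrho=1\}$. As $\kappa$ and $\beta$ are homogeneous of degrees $-2$ and $3$,
\begin{equation}\label{eq:radial}
\Off=3\int|\kappa\beta|\int_0^\tau\sin(k|\beta|\varrho^3)\,d\varrho\,d\hat{\mathfrak m}+O(R^2\varepsilon^2+R^{-1/4}\varepsilon).
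\end{equation}
The integral $\int_0^a\sin\varrho^3\,d\varrho$ is non-negative, and bounded below by a positive constant for $a\geqslant1$. So for any $\eta\geqslant R^{-3}$, the main term of (\ref{eq:radial}) is at least
\begin{equation}\label{eq:lower}
c\,\eta^{2/3}k^{-1/3}\int_{|\beta|\geqslant\eta}\max_j\kappa_j\,d\hat{\mathfrak m}.
\end{equation}

\emph{The total mass.} Write $S_{j+N-1}\cdots S_j=OS'$, where $O$ is the uniform rotation contained in the last factor. Let $e(\vartheta)$ be the unit vector of argument $\vartheta$, and $v_j=r_je(\vartheta)$. The average over $O$ of $\boldsymbol\delta(v_j-OS'v_j)\,dv_j$ is
$$\frac1{2\pi}\,\boldsymbol\delta\bigl(1-|S'e(\vartheta)|\bigr)\,d\vartheta\,\frac{dr_j}{r_j}.$$
On its support, $\kappa_j$ is twice the absolute value of $\partial_\vartheta|S'e(\vartheta)|$. Almost surely, the equation $|S'e(\vartheta)|=1$ has four solutions. Hence $\int\kappa_j\,d\hat{\mathfrak m}=4/\pi$.

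This computation holds with all the matrices fixed up to $O$, and the variable $Y$ of the chain $v_j,\dots,v_{j+N}$ does not depend on $O$. By lemma \ref{lem:max}, there is therefore a constant $a$ such that the event $\sum_i\kappa_i\leqslant a\kappa_j$ carries at least half of the mass of $\kappa_j\,d\hat{\mathfrak m}$. The sum of the $\kappa_j$ over the indices $j$ for which this event occurs is at most $a\max\kappa_j$. It follows that
$$\int\max_j\kappa_j\,d\hat{\mathfrak m}\geqslant\frac{2N}{\pi a}.$$

Finally, the condition $|\beta|<\eta r_j^3$ confines $b_j$ to an interval of length $2\eta$. The proof of lemma \ref{lem:cycle}, with the single mark $j$, shows that this condition carries a mass at most $C\eta$ for $\kappa_j\,d\hat{\mathfrak m}$. So the region $|\beta|<\eta$ contributes at most $CN\eta$ to the last integral.

For a small fixed $\eta$, the quantity (\ref{eq:lower}) is thus at least $c\varepsilon$. Choosing $R$ large and then $\varepsilon$ small in (\ref{eq:radial}), we obtain $\Off\geqslant c\varepsilon/2$. Since $k\geqslant\varepsilon^{-3}$ is large, the remainder in (\ref{eq:var}) is negligible. \qed

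\end{document}
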